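\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{T}}
\newcommand{\Mb}{\mathrm{M}_b}
\newcommand{\MbT}{\mathrm{M}_b\mathrm{T}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Crab}{\mathrm{colreg}_{a,b}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Combinatorial Wall-Crossing by Deleting One Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimakis and Yue proved that combinatorial wall-crossing and generalized column regularization carry the one-row partition through the same sequence of partitions, and they located the walls where this sequence changes by a hook formula. We give a short proof of both statements. At each wall we write down one set of boxes, a triangle with one ladder deleted. Its columns give the partition before the wall, its rows give the partition after the wall, and its hook lengths show that the second is the Mullineux transpose of the first.
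\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wall-crossing functors for rational Cherednik algebras of type $A$ induce bijections between simple modules, and hence permutations of the set of partitions of $n$. The walls are indexed by the fractions $\frac ab$ with denominator at most $n$. Losev \cite{Lo} described the permutation at $\frac ab$ in terms of the Mullineux involution $\Mb$. This is a combinatorial involution on $b$-regular partitions \cite{Mu}, defined for every $b\ge2$. For prime $b$ it records the effect of tensoring a simple module of the symmetric group in characteristic $b$ with the sign representation \cite{FK}.

Dimakis and Yue \cite{DY} followed the one-row partition $(n)$ across all the walls between $0$ and $1$. Their main result, Theorem \ref{main} below, has two parts. Part (1) is a hook formula for the walls at which the partition changes. Part (2) says that each crossing just slides boxes down ladders. They prove both by an induction over the walls, in which $\Mb$ is computed from good and co-good sequences.

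The simplest earlier proof that we know is due to Dobrovolska \cite{Do}, and it treats part (2). She found that the partition at each stage consists of the first $n$ boxes in an order given by a linear function, and we use this description too. Her proof consists of a lemma on Farey neighbours, a case analysis for column regularization, and an induction on $n$ with Kleshchev's good boxes. There are also more general results. Wang and Yue \cite{WY}, extending \cite{BOX}, gave a condition under which the Mullineux transpose agrees with generalized column regularization, and Fayers \cite{Fa22} computed the Mullineux involution by a sequence of generalized regularizations. We use none of the results of \cite{DY,Do,WY,Fa22}.

The new idea here is to split the slide along a ladder into a vertical move and a horizontal move. The shape between the two moves is a triangle with one whole ladder deleted. Each of its boxes has the same hook length as in a full triangle, and this makes the shape a closed-form solution of the recursion that computes the Mullineux transpose. We therefore need no residues, no addable, removable or good boxes, and no induction on $n$. Everything else follows from one hook inequality. It gives part (1) and the regularity of the partitions, and it replaces the arithmetic of Farey neighbours.

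The two general tools are known, and we include their short proofs. The hook inequality, with the subdivision of $(0,1)$ that it yields, is due to Bergeron and Mazin \cite{BM}. The recursion is Serganova's algorithm, which Brundan and Kujawa \cite{BK} identified with Xu's description of $\Mb$ \cite{Xu}. Xu's description is one of the two equivalent definitions of the Mullineux transpose recalled in \cite{DY}, and it is the only result that we use without proof.

Section \ref{secpre} recalls the two transformations and restates Xu's description in terms of hooks. Section \ref{secmain} states and proves the theorem.

\section{Preliminaries}\label{secpre}

A \emph{box} is a pair $(i,j)$ of positive integers. The row index $i$ increases downwards and the column index $j$ increases to the right. We identify a partition $\lambda$ with the set of boxes $(i,j)$ such that $j\le\lambda_i$, and write $\lambda^{\Tr}$ for its transpose. For $b\ge2$, a partition is \emph{$b$-regular} if no positive part occurs $b$ or more times.

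For any finite set of boxes $S$ and any box $(i,j)$, whether in $S$ or not, put
\[
H_{ij}(S)=\#\{i'\ge i:(i',j)\in S\}+\#\{j'>j:(i,j')\in S\}.
\]
For a box of a partition $\lambda$ this is the usual hook length $H_{ij}=\lambda_i-j+l_{ij}+1$, where $l_{ij}=\lambda^{\Tr}_j-i$ is the leg length.

\subsection{The Mullineux Transpose}

Let $\lambda$ be a nonempty $b$-regular partition. Its \emph{rim} is the path of boxes from $(1,\lambda_1)$ to $(\lambda_1^{\Tr},1)$ that steps down when it can do so inside $\lambda$, and left otherwise. We cut \emph{pieces} from the rim, starting at its first box. A piece stops at its $b$-th box, or earlier if the rim ends. The next piece starts at the first rim box of the following row, if there is one. The union of the pieces is the \emph{$b$-rim}.

To form $\lambda^{\J}$, remove the $b$-rim and give one box back to each row, except that the last row gets nothing back if the last piece has fewer than $b$ boxes. Put $\emptyset^{\J}=\emptyset$. The \emph{Mullineux transpose} $\lambda^{\MbT}=(\lambda^{\Mb})^{\Tr}$ has the following description, which may be taken as its definition.

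\begin{Theorem}[{\cite[Theorem 1]{Xu}; see also \cite[Proposition 3.6]{BOX}, \cite[\S1.2]{Fa08}}]\label{xu}
Let $b\ge2$ and let $\lambda$ be $b$-regular. Then $\lambda^{\J}$ is a $b$-regular partition, and the $i$-th part of $\lambda^{\MbT}$ is $|\lambda^{\J^{i-1}}|-|\lambda^{\J^i}|$.
\end{Theorem}

The next lemma is \cite[Lemma 6.2]{BK} in transposed form. That paper works with a prime, so we give a proof for all $b$.

\begin{Lemma}\label{scan}
The number $x_j$ of boxes that $\J$ deletes from column $j$ of $\lambda$ satisfies
\begin{equation}\label{rec}
x_j=\begin{cases}
0&\text{if $b$ divides }\lambda^{\Tr}_j+x_{j+1}+x_{j+2}+\cdots,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
\end{Lemma}

\begin{proof}
A box of the $b$-rim is deleted exactly when its piece continues to the left from it, or ends there with fewer than $b$ boxes. Equivalently, it is the bottom box of its column and is not the $b$-th box of its piece.

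For a rim box, let $N$ be its row index plus the number of deleted boxes before it on the rim. At the first box $N=1$. Each step within a piece raises $N$ by one, since it goes down from a kept box or left from a deleted box. From the $b$-th box of a piece onwards, $N$ is constant until the step down that starts the next piece. So, modulo $b$, we have $N\equiv k$ at the $k$-th box of a piece and $N\equiv0$ outside the pieces. Hence the bottom box of column $j$ is deleted exactly when $b\nmid N$, and at that box $N=\lambda^{\Tr}_j+x_{j+1}+x_{j+2}+\cdots$. For $j>\lambda_1$ all terms in \eqref{rec} vanish.
\end{proof}

We use the lemma in the following form, which lets us check a proposed value of $\lambda^{\MbT}$.

\begin{Proposition}\label{criterion}
Let $\lambda$ be $b$-regular, and let $S$ be a set with as many boxes as $\lambda$ in each column. Suppose that for every box $(i,j)$,
\begin{equation}\label{hook}
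(i,j)\in S\iff b\nmid H_{ij}(S).
\end{equation}
Then $S$ has as many boxes as $\lambda^{\MbT}$ in each row.
\end{Proposition}

\begin{proof}
For $i=1$, condition \eqref{hook} says that the indicator sequence of the first row of $S$ satisfies \eqref{rec}. This recursion has only one solution that vanishes for large $j$. So the first row of $S$ has $|\lambda|-|\lambda^{\J}|$ boxes, and the other rows, moved up one step, satisfy the hypotheses for $\lambda^{\J}$. Repeat, and apply Theorem \ref{xu}.
\end{proof}

Every partition is uniquely a union of parts $\lambda=\nu\cup b\star\mu$, where $\nu$ is $b$-regular and $b\star\mu$ consists of $b$ copies of each part of $\mu$. The \emph{extended Mullineux transpose} is $\lambda^{\mathcal W_b}=(\nu^{\Mb}\cup b\star\mu^{\Tr})^{\Tr}$. We need it only for $b$-regular $\lambda$, where it equals $\lambda^{\MbT}$.

\subsection{Column Regularization}

Let $0<a<b$ be coprime integers, and put $d=b-a$. For $c\in\mathbb Z$, define the \emph{ladder} $L_c$ and the \emph{triangle} $\Delta_c$ to be the sets of boxes
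\[
L_c=\{(i,j):di+aj=c\},\qquad \Delta_c=\{(i,j):di+aj\le c\}.
\]
Each triangle is a partition. Consecutive boxes of a ladder differ by $(a,-d)$. So the top box of a nonempty ladder lies in the first $a$ rows, and its bottom box lies in the first $d$ columns.

\begin{Definition}[\cite{DY}]
The \emph{column regularization} $\lambda^{\Crab}$ is the set that consists, for each $c$, of the bottom $|\lambda\cap L_c|$ boxes of $L_c$. In general it need not be a partition.
\end{Definition}

\section{The Two Series of Partitions and the Main Theorem}\label{secmain}

Fix $n\ge1$. A \emph{wall} is a reduced fraction $\frac ab$ with $0<a<b\le n$. The walls cut $[0,1]$ into \emph{Farey intervals}.

\begin{Definition}
Place $(n)$ on the first Farey interval and move from left to right. The \emph{first series} is obtained by applying $\mathcal W_b$ at each wall $\frac ab$, and the \emph{second series} by applying $\Crab$. A \emph{break} of a series is a wall at which its value changes.

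Let $p_1<\dots<p_s$ be the breaks of the first series and $\lambda_1,\dots,\lambda_{s+1}$ its successive values. Let $q_1<\dots<q_t$ and $\widetilde{\lambda_1},\dots,\widetilde{\lambda_{t+1}}$ be those of the second series.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 3.5]{DY}}]\label{main}
Every term of the second series is a partition, and the following hold.
\begin{enumerate}
\item We have $s=t$, and for $1\le k\le s$,
\[
p_k=q_k=\min_{(i,j)\in\lambda_k}\frac{l_{ij}+1}{H_{ij}}=\max_{(i,j)\in\lambda_{k+1}}\frac{l_{ij}}{H_{ij}}.
\]
\item We have $\lambda_k=\widetilde{\lambda_k}$ for all $k$.
\end{enumerate}
\end{Theorem}

We need one more lemma. For $0<\theta<1$, give the box $(i,j)$ the \emph{weight}
\[
w_\theta(i,j)=(1-\theta)i+\theta j.
\]
Weights increase along rows and down columns. Call a partition \emph{$\theta$-triangular} if each of its boxes is strictly lighter than every box outside it. For a nonempty partition $\mu$, put
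\[
\alpha(\mu)=\max_{(i,j)\in\mu}\frac{l_{ij}}{H_{ij}},\qquad
\beta(\mu)=\min_{(i,j)\in\mu}\frac{l_{ij}+1}{H_{ij}}.
\]

\begin{Lemma}[{\cite[Lemma 1.2]{BM}}]\label{tri}
A nonempty partition $\mu$ is $\theta$-triangular if and only if $\alpha(\mu)<\theta<\beta(\mu)$.
\end{Lemma}

\begin{proof}
The inequalities say that for every $(i,j)\in\mu$ the two differences
\begin{align*}
w_\theta(i,\mu_i+1)-w_\theta(\mu^{\Tr}_j,j)&=\theta H_{ij}-l_{ij},\\
w_\theta(\mu^{\Tr}_j+1,j)-w_\theta(i,\mu_i)&=l_{ij}+1-\theta H_{ij}
\end{align*}
are positive. Each compares a box outside $\mu$ with a box of $\mu$, so both are positive if $\mu$ is $\theta$-triangular.

Conversely, let $A\in\mu$ and $B\notin\mu$. If $B$ is weakly southeast of $A$, it is heavier. Otherwise one of the two is strictly northeast of the other. Let $i$ be the row of the upper one and $j$ the column of the lower one. Then $(i,j)\in\mu$, and $w_\theta(B)-w_\theta(A)$ is at least the first difference if $B$ is the upper box, and at least the second if $A$ is.
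\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Reduction to one wall.}
A $\theta$-triangular partition of $n$ consists of the $n$ lightest boxes. So there is at most one for each $\theta$, and exactly one for irrational $\theta$, when all weights are distinct. By Lemma \ref{tri}, the finitely many nonempty intervals $(\alpha(\mu),\beta(\mu))$ with $|\mu|=n$ are therefore disjoint and cover the irrational points of $(0,1)$. List their partitions from left to right as $\mu^{(1)},\dots,\mu^{(m+1)}$. Consecutive intervals share an endpoint
\[
\theta_k=\beta(\mu^{(k)})=\alpha(\mu^{(k+1)})\qquad(1\le k\le m),
\]
which is a wall because hook lengths are at most $n$. Also $\mu^{(1)}=(n)$, whose interval is $(0,\frac1n)$.

Thus each Farey interval carries one partition of $n$ that is triangular throughout its interior. This third series starts at $(n)$, and its breaks $\theta_k$ obey the formula in (1). It suffices to show that the first two series coincide with it. So fix any wall $\frac ab$, and let $\lambda^-$ and $\lambda^+$ be the terms of the third series on its left and right; they may be equal. We show that both $\Crab$ and $\mathcal W_b$ send $\lambda^-$ to $\lambda^+$.

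\medskip
\emph{Step 2. Column regularization.}
Define $c$ and $r$ by $n=|\Delta_{c-1}|+r$ and $1\le r\le|L_c|$. We have
\[
w_\theta(i,j)=\frac{di+aj}{b}+\Bigl(\theta-\frac ab\Bigr)(j-i).
\]
Letting $\theta$ tend to $\frac ab$ from either side, we see that each of $\lambda^{\pm}$ consists of $n$ boxes with the smallest values of $di+aj$, that is, of $\Delta_{c-1}$ and $r$ boxes of $L_c$. Going down $L_c$, the weight increases if $\theta<\frac ab$ and decreases if $\theta>\frac ab$. So $\lambda^-$ contains the top $r$ boxes of $L_c$ and $\lambda^+$ contains the bottom $r$. Hence $(\lambda^-)^{\Crab}=\lambda^+$.

\medskip
\emph{Step 3. The Mullineux transpose.}
Lemma \ref{tri} has two immediate consequences.
\begin{itemize}
\item The partition $\lambda^-$ is $b$-regular. Indeed, $b$ equal rows would give a box with $H_{ij}=l_{ij}+1\ge b$, so that $\alpha(\lambda^-)\ge\frac{b-1}{b}\ge\frac ab$. But $\alpha(\lambda^-)<\frac ab$.
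\item No box of a triangle $\Delta_e$ has hook length divisible by $b$. Indeed, $\Delta_e$ is $\frac ab$-triangular, so its boxes satisfy $l_{ij}<\frac abH_{ij}<l_{ij}+1$.
\end{itemize}
Now put
\[
c'=c-rad,\qquad S=\Delta_c\setminus L_{c'}.
\]
The top $r$ boxes of $L_c$ are those with $i\le ra$, and the bottom $r$ are those with $j\le rd$. Therefore
\[
\lambda^-=\Delta_c\setminus\bigl(L_{c'}+(ra,0)\bigr),\qquad
\lambda^+=\Delta_c\setminus\bigl(L_{c'}+(0,rd)\bigr),
\]
where both translates lie in $L_c$. So $S$ has as many boxes as $\lambda^-$ in each column, and as many as $\lambda^+$ in each row.

It remains to check \eqref{hook}. Let $(i,j)$ be a box and let $v=di+aj$. If $v>c$, then $(i,j)\notin S$ and $H_{ij}(S)=0$. There are three other cases.
\begin{itemize}
\item If $c'<v\le c$, then $(i,j)\in S$ and its hook misses $L_{c'}$. So $H_{ij}(S)=H_{ij}(\Delta_c)$, which is not divisible by $b$.
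\item If $v=c'$, then $(i,j)\notin S$, and $S$ has $rd$ boxes to its right and $ra$ boxes below it. So $H_{ij}(S)=rb$.
\item If $v<c'$, then $(i,j)\in S$. Since $a\mid c-c'$, the row to the right of $(i,j)$ meets both of $L_{c'}$ and $L_c$ or neither. Since $d\mid c-c'$, the same holds for the column below it. So $H_{ij}(S)=H_{ij}(\Delta_c\setminus L_c)=H_{ij}(\Delta_{c-1})$, which is not divisible by $b$.
\end{itemize}
Proposition \ref{criterion} now gives $(\lambda^-)^{\mathcal W_b}=(\lambda^-)^{\MbT}=\lambda^+$.
\end{proof}

\begin{Example}
Take $n=17$ and the wall $\frac25$. Then $c=17$, $r=1$ and $c'=11$. The pictures show $\lambda^-=(7,5,3,2)$, the set $S$, and $\lambda^+=(6,5,3,2,1)$ inside $\Delta_{17}=(7,5,4,2,1)$. The missing boxes are shaded; they move two steps up and then three steps to the right. The middle picture lists the numbers $H_{ij}(S)$, and the multiples of $5$ occur exactly in its shaded boxes.
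\ytableausetup{boxsize=1.2em,centertableaux}
\[
\begin{ytableau}
{}&{}&{}&{}&{}&{}&{}\\
{}&{}&{}&{}&{}\\
{}&{}&{}&*(lightgray)\\
{}&{}\\
*(lightgray)
\end{ytableau}
\quad\longrightarrow\quad
\begin{ytableau}
9&8&6&*(lightgray)5&4&2&1\\
7&6&4&3&1\\
*(lightgray)5&4&2&1\\
3&1\\
1
\end{ytableau}
\quad\longrightarrow\quad
\begin{ytableau}
{}&{}&{}&{}&{}&{}&*(lightgray)\\
{}&{}&{}&{}&{}\\
{}&{}&{}&*(lightgray)\\
{}&{}\\
{}
\end{ytableau}
\]
\end{Example}

\end{document}
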